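# Sharp local limit theorems and Edgeworth expansions in stochastic geometry

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For random variables $Z_n$ and numbers $\mu_n\in\mathbb R$, $\sigma_n>0$, put
$$\Delta_n=\sup_x|\mathbb P(Z_n\le \mu_n+\sigma_nx)-\Phi(x)|,\qquad L_n(b)=\sup_u\Big|\sigma_n\mathbb P(Z_n\in[u,u+b))-b\,\phi\Big(\frac{u-\mu_n}{\sigma_n}\Big)\Big|.$$

Penrose and Peres [PP, Theorem 2.1] proved that $\Delta_n\to0$ implies $L_n(b)\to0$ if $Z_n$ contains an independent sum of $m_n\asymp\sigma_n^2$ i.i.d. terms and $b$ is compatible with their span. They deduced local limit theorems, without rates, for functionals of $n$ random points with finite-range or nearest-neighbour interactions [PP, Theorem 5.1]. They asked whether the same holds for random sequential adsorption at saturation [PP, §6.3].

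The strongest related results I know are the following.

- Röllin and Ross [RR] obtain $L_n(1)=O(\Delta_n^{1-\epsilon})$ for sufficiently smooth integer-valued variables. Giuliano and Weber [GW] give effective bounds for independent summands, and Röllin [R] obtains optimal rates for smooth sums with finite-range dependence.
- For degree counts in a geometric graph on $n$ points of a planar torus, Barbour, Braunsteins and Ross [BBR] prove $L_n(1)=O(n^{-1/2}\log^{3/2}n)$.
- For nonsingular, exponentially stabilizing Poisson functionals with three moments, Cong and Xia [CX] prove the total variation bound $O(n^{-1/2}\log^{5d/2}n)$.
- For adsorption at saturation, Schreiber, Penrose and Yukich [SPY] prove a central limit theorem (CLT) with a rate, but no local theorem.
- Edgeworth expansions are classical for weakly dependent sequences and fields under conditional Cramér conditions [GH, J].

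This paper proves four things.

1. The condition $m_n\asymp\sigma_n^2$ can be replaced by $\sigma_n\Delta_n=o(\sqrt{m_n})$ and $m_n\gg\log\sigma_n$. The first condition is sharp, and so is the resulting error bound in the lattice case.
2. The geometric theorem of [PP] needs only one shielded configuration. It therefore holds for all nondegenerate strongly stabilizing functionals satisfying a CLT, and for the length of the minimal spanning tree.
3. Under fast stabilization and moments of all orders, there are Edgeworth expansions of every order, for point probabilities and in total variation, for Poisson samples and for samples of fixed size. The leading term removes the logarithm from the bound of [BBR] above, and from that of [CX] for the directed nearest-neighbour graph.
4. The question of [PP] on adsorption has a positive answer in every dimension, with a full expansion.

Throughout, $c,C$ are positive constants that may change from line to line. *Negligible* means $O(n^{-A})$ for every $A$. We write $\varphi_Z(t)=\mathbb Ee^{itZ}$ and $\hat g(t)=\int e^{itx}g(x)\,dx$.

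## 2. Results

### 2.1 The general principle

Let $G(D)$ be the closed subgroup of $\mathbb R$ generated by the support of a random variable $D$. Say that $Z$ has **$m$ coins of type $D$ with error $\delta$** if it is within total variation distance $\delta$ of
$$Z'=Y+\sum_{j=1}^m\varepsilon_jD_j .$$
Here the $D_j$ are i.i.d. copies of $D$, and the $\varepsilon_j$ are independent fair $\{0,1\}$ variables, independent of $(Y,D_1,\dots,D_m)$. The variable $Y$ may depend on the $D_j$. This is a form of McDonald's Bernoulli part decomposition [M].

**Theorem 1.** Let $0<b\in G(D)$, and let $Z_n$ have $m_n$ coins of type $D$ with error $\delta_n$. Suppose that $\sigma_n\to\infty$, $\Delta_n\to0$, $\sigma_n\delta_n\to0$ and $m_n/\log\sigma_n\to\infty$. Put
$$\theta_n=(1+\sigma_n\Delta_n)/\sqrt{m_n}.$$

(a) If $\theta_n\to0$, then $L_n(b)\to0$.

(b) If in addition $G(D)$ is discrete, then $L_n(b)=O\big(\theta_n\sqrt{\log(1/\theta_n)}+\sigma_n\delta_n\big)$.

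Both parts are sharp, already for $D\equiv1$ and $\delta_n=0$. Given any $m_n\to\infty$ and $\sigma_n^2\ge m_n$, there are examples with $\limsup\theta_n$ arbitrarily small and $\liminf L_n(1)>0$. There are also examples with $\theta_n\to0$ and $L_n(1)\ge c\,\theta_n\sqrt{\log(1/\theta_n)}$.

An independent i.i.d. part $V_1+\dots+V_m$ supplies $m$ coins of type $V_1-V_2$: draw two copies of each term and choose between them by a coin. So (a) contains the local limit conclusion of [PP, Theorem 2.1], with no integrability assumptions.

### 2.2 Geometric functionals

Let $H$ be a measurable, translation-invariant real function of finite marked subsets of $\mathbb R^d$. Let $X_1,X_2,\dots$ be i.i.d. with a density $f$ that is bounded away from zero on some nonempty open set. This holds whenever $f$ is almost everywhere continuous. Let $nr_n^d$ converge to a positive finite limit.

Write $\mathcal X_n=\{r_n^{-1}X_i:i\le n\}$, with i.i.d. marks attached. Write $\mathcal P_n$ for the same sample with a Poisson$(n)$ number of points.

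A **shield** is a cube $Q$ together with a measurable set $\mathcal E$ of pairs $(\beta,\gamma)$, where $\beta$ is a $k$-tuple and $\gamma$ an $\ell$-tuple of marked points of $Q$ ($k\ge0$, $\ell\ge1$). We require that $\mathcal E$ have positive probability for independent uniform marked points, and that
$$H(\beta\cup\gamma\cup\mathcal Y)-H(\beta\cup\gamma'\cup\mathcal Y)=H(\beta\cup\gamma)-H(\beta\cup\gamma') \tag{1}$$
whenever $(\beta,\gamma),(\beta,\gamma')\in\mathcal E$ and $\mathcal Y$ is a finite marked set outside $Q$. This abstracts constructions in [AB, PP].

Draw $(\beta,\gamma)$ conditioned on $\mathcal E$, and let $\gamma'$ be a conditionally independent copy of $\gamma$ given $\beta$. The right side of (1) is then the **increment** $D$ of the shield. Let $G_H$ be the closed group generated by the supports of all increments. A shield is **nonsingular** if, with positive probability, the conditional law of $H(\beta\cup\gamma)$ given $\beta$ has a nonzero absolutely continuous part.

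**Theorem 2.** Let $Z_n=H(\mathcal X_n)$ or $Z_n=H(\mathcal P_n)$. Suppose that $G_H\ne\{0\}$ and that $n^{-1/2}(Z_n-\mu_n)\Rightarrow N(0,\sigma^2)$ for some $\sigma\ge0$. Then $\sigma>0$, and for any $\sigma_n\sim\sigma\sqrt n$:

(a) $L_n(b)\to0$ for every positive $b\in G_H$.

(b) If $G_H$ is discrete, then for these $b$ we have $L_n(b)=O(\theta_n\sqrt{\log(1/\theta_n)})$, where $\theta_n=\Delta_n+n^{-1/2}$.

(c) If $H$ has a nonsingular shield, then $(Z_n-\mu_n)/\sigma_n\to N(0,1)$ in total variation.

Section 4 shows that this contains [PP, Theorem 5.1] and gives the new examples.

### 2.3 Expansions

Let $\Lambda_n$ be metric spaces with at most $Cn$ points, whose balls of radius $r\ge1$ have at most $Cr^d$ points. Let $\omega=(\omega_x)_{x\in\Lambda_n}$ have independent coordinates. A sum $\sum_{x\in\Lambda_n}\xi_x(\omega)$ is **quasi-local** if, uniformly in $n$ and $x$:

- $\mathbb E|\xi_x|^p\le C_p$ for every $p$;
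- for each $r\ge1$ there is a function $\xi_{x,r}$ of the coordinates within distance $r$ of $x$ such that $\mathbb E\min(1,|\xi_x-\xi_{x,r}|)\le C_Ar^{-A}$ for every $A$.

Call $H$ quasi-local if $f$ is bounded with bounded support and $H(\mathcal P_n)$ is a quasi-local sum, with $\omega_x$ the restriction of $\mathcal P_n$ to the unit lattice cell $x$. This is a condition on the Poisson sample only.

For example, let $H(\mathcal X)=\sum_{y\in\mathcal X}\xi(y,\mathcal X)$. Suppose that $\xi(y,\mathcal P_n\cup\{y\})$ has uniformly bounded moments of each order. Suppose also that deleting the points farther than $r$ from $y$ changes it with probability at most $C_Ar^{-A}$ for every $A$. Grouping the scores by cells and using the Mecke formula and Hölder's inequality shows that $H$ is quasi-local.

Now let $\mu_n,\sigma_n^2$ be the mean and variance of $Z_n$, and let $\lambda_j$ be the $j$th cumulant of $(Z_n-\mu_n)/\sigma_n$. With $\mathrm{He}_j$ the Hermite polynomials, the Edgeworth density of order $s$ is
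$$e_{n,s}(x)=\phi(x)\sum_{j_1+2j_2+\dots+sj_s\le s}\mathrm{He}_{3j_1+\dots+(s+2)j_s}(x)\prod_{i=1}^s\frac1{j_i!}\Big(\frac{\lambda_{i+2}}{(i+2)!}\Big)^{j_i}.$$
Thus $e_{n,0}=\phi$ and $e_{n,1}(x)=\phi(x)\big(1+\lambda_3(x^3-3x)/6\big)$.

**Theorem 3.** Let $Z_n$ be a quasi-local sum, or let $Z_n=H(\mathcal X_n)$ with $H$ quasi-local. Fix integers $s,p\ge0$.

(a) Suppose that $Z_n$ is integer-valued and has $\lfloor cn\rfloor$ coins of type $D$ with negligible error, where $G(D)=\mathbb Z$. (This holds for $H(\mathcal X_n)$ and $H(\mathcal P_n)$ if $H$ is integer-valued and $G_H=\mathbb Z$.) Then $\sigma_n^2\asymp n$ and, with $x_k=(k-\mu_n)/\sigma_n$,
$$\sup_{k\in\mathbb Z}\,(1+|x_k|)^p\,\big|\sigma_n\mathbb P(Z_n=k)-e_{n,s}(x_k)\big|=O(n^{-(s+1)/2}). \tag{2}$$

(b) Suppose that $Z_n=H(\mathcal X_n)$ or $H(\mathcal P_n)$, and that $H$ has a nonsingular shield. Then $\sigma_n^2\asymp n$ and
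$$\sup_{B\text{ Borel}}\Big|\mathbb P\Big(\frac{Z_n-\mu_n}{\sigma_n}\in B\Big)-\int_Be_{n,s}\Big|=O(n^{-(s+1)/2}).$$

The case $s=1$ shows that the rate $n^{-1/2}$ for $s=0$ is exact whenever the third cumulant of $Z_n$ has order $n$.

### 2.4 Adsorption at saturation

Translates of a convex body $K$ arrive with independent uniform centres in a cube of volume $n$, where $n$ need not be an integer. Each is accepted if it misses all those accepted before. Let $N_n$ be the final number accepted.

**Theorem 4.** Let $d\ge1$ and let $K$ be strictly convex, for instance a ball. Then $Z_n=N_n$ satisfies (2) for all $s$ and $p$. In particular, uniformly in $k$,
$$\mathbb P(N_n=k)=\sigma_n^{-1}\phi(x_k)+O(1/n).$$

## 3. Proof of Theorem 1

We drop the index $n$.

**Lemma 5.** Let $G(D)\ne\{0\}$ and $R>0$, with $R<2\pi/h$ if $G(D)=h\mathbb Z$. There is a $\sigma$-field $\mathcal F$ and a decomposition $Z'=Y^*+S$, with $Y^*$ measurable for $\mathcal F$ and $\mathbb E_{\mathcal F}S^2\le Cm$, such that outside an event in $\mathcal F$ of probability at most $Ce^{-cm}$,
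$$|\mathbb E_{\mathcal F}e^{itS}|\le e^{-cmt^2}\quad(|t|\le R),\qquad \mathbb P_{\mathcal F}(S\in[v,v+1])\le \frac C{\sqrt m}e^{-cv^2/m}\quad(v\in\mathbb R). \tag{3}$$
The constants depend only on $D$ and $R$.

*Proof.* Put $D^M=D1_{\{|D|\le M\}}$. The function $t^{-2}\mathbb E\sin^2(tD^M/2)$ extends continuously to $t=0$ and increases with $M$. At each $t\in[-R,R]$ it is positive for large $M$. By compactness we can fix $M$ so that it is bounded away from zero on $[-R,R]$.

The functions $t^{-2}\sin^2(tD_j^M/2)$ are uniformly bounded and uniformly Lipschitz. Apply Hoeffding's inequality on a finite net. Outside probability $Ce^{-cm}$, both halves $J$ of $\{1,\dots,m\}$ satisfy
$$\sum_{j\in J}\sin^2(tD_j^M/2)\ge cmt^2\qquad\text{for all }|t|\le R.$$

Let $S=\sum_j(\varepsilon_j-\frac12)D_j^M$. Let $\mathcal F$ be generated by $Y$, the $D_j$, and the variables $\varepsilon_j1_{\{|D_j|>M\}}$. Since $|\cos x|\le e^{-(\sin^2x)/2}$, the first bound in (3) holds for each half of $S$, and hence for $S$.

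By Esseen's concentration inequality, each half gives conditional mass at most $C/\sqrt m$ to any unit interval. If $S\in[v,v+1]$, one half has modulus at least $(|v|-1)/2$. Apply Hoeffding's inequality to that half and the concentration bound to the other. ∎

In particular, for every interval $I$,
$$\mathbb P(Z\in I)\le C(1+|I|)/\sqrt m+\delta. \tag{4}$$

**Reductions.** Replacing $Z$ by $Z'$ changes $L$ by at most $\sigma\delta$, and $\theta$ by a factor $1+o(1)$. So assume $Z=Z'$. Taking $I=[\mu-\sigma,\mu+\sigma]$ in (4) gives $\sigma\ge c\sqrt m$.

Chebyshev's inequality gives $\mathbb P_{\mathcal F}(|S|\le C\sqrt m)\ge\frac12$. Hence, for $|I|=\sqrt m$,
$$\mathbb P(Y^*\in I)\le C(\sqrt m/\sigma+\Delta)\le C\sqrt m/\sigma. \tag{5}$$

**Band-limited test functions.** Let $g$ be continuous, with $|g(x)|\le C/(1+x^2)$ and with $\hat g$ supported in $[-R,R]$. Fix a Schwartz function $\chi$ with $\hat\chi=1$ on $[-\frac12,\frac12]$ and $\hat\chi=0$ off $[-1,1]$. For $1\le T\le\min(1,R)\sqrt m$, put
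$$\tau=T/\sqrt m,\qquad \chi_\tau(x)=\tau\chi(\tau x),\qquad w=g-\hat g(0)\chi_\tau .$$
When (3) holds,
$$|\mathbb E_{\mathcal F}w(S-v)|\le \frac C{\sqrt m}\min\Big(\eta,\frac1{1+v^2/m}\Big),\qquad \eta=e^{-cT^2}+\eta_m, \tag{6}$$
where $\eta_m=\sqrt m\int|\hat g(t)-\hat g(0)|e^{-cmt^2}dt\to0$.

The first bound in (6) follows by Fourier inversion. For the second, $|w|$ is at most a constant times the sum of two Cauchy densities, of scales $1$ and $1/\tau\in[1,\sqrt m]$. These vary by bounded factors on unit intervals. So by (3) we may replace the law of $S$ by a multiple of the Cauchy law of scale $\sqrt m$. The bound follows because Cauchy scales add under convolution.

Split the range of $Y^*-u$ into intervals of length $\sqrt m$. By (5) and (6),
$$\sigma|\mathbb Ew(Z-u)|\le C\sum_{j\in\mathbb Z}\min\Big(\eta,\frac1{1+j^2}\Big)+C\sigma e^{-cm}\le C\sqrt\eta+C\sigma e^{-cm}.$$

Let $N\sim N(\mu,\sigma^2)$. Integration by parts gives
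$$\sigma|\mathbb E\chi_\tau(Z-u)-\mathbb E\chi_\tau(N-u)|\le C\sigma\tau\Delta\le CT\theta .$$
Fourier inversion gives $|\sigma\mathbb E\chi_\tau(N-u)-\phi((u-\mu)/\sigma)|\le Ce^{-c\sigma^2\tau^2}\le Ce^{-cT^2}$. Altogether,
$$\sup_u\Big|\sigma\mathbb Eg(Z-u)-\hat g(0)\phi\Big(\frac{u-\mu}\sigma\Big)\Big|\le C\big(T\theta+e^{-cT^2}+\sqrt{\eta_m}+\sigma e^{-cm}\big). \tag{7}$$

**The case $G(D)=\mathbb R$.** Letting $n\to\infty$ and then $T\to\infty$ shows that the left side of (7) tends to zero, for any $R$. Selberg's functions [V] are test functions $g_-\le1_{[0,b)}\le g_+$ of the above kind with $\int(g_+-g_-)$ arbitrarily small. This proves (a) in this case.

**The discrete case.** Rescale so that $G(D)=\mathbb Z$. Choose a smooth $\hat g$ supported in $[-3\pi/2,3\pi/2]$ with $\sum_k\hat g(t+2\pi k)=1$. Then $g=1_{\{0\}}$ on $\mathbb Z$. Also $\hat g=1$ near $0$, so $\eta_m\le Ce^{-cm}$.

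For any $u$, the variable $\lfloor Z-u\rfloor$ has the same coins as $Z$. Its Kolmogorov distance from $N(\mu-u,\sigma^2)$ is at most $\Delta+1/\sigma$, and
$$\mathbb Eg(\lfloor Z-u\rfloor)=\mathbb P(Z\in[u,u+1)).$$
Apply (7) to it with $T=C\sqrt{\log(1/\theta)}$. This is allowed because $\theta\ge m^{-1/2}$. Since $m\gg\log\sigma$, the last three terms of (7) are $O(\theta)$. This gives (b) for $b=1$. For other $b$, add $b$ consecutive unit intervals, at a further cost $O(1/\sigma)=O(\theta)$.

**Sharpness.** Let $T\ge1$, $\tau=T/\sqrt m$ and $\rho^2=\sigma^2-m/4$. Let $Y$ have density proportional to $\phi(y/\rho)(1+\cos\tau y)$. Put $\mu=0$ and $Z=Y+S$, where $S$ is an independent centred $\mathrm{Bin}(m,\frac12)$ variable.

If $S$ is replaced by $S_0\sim N(0,m/4)$, the density of the sum becomes
$$\frac{\phi(z/\sigma)}{\sigma}\cdot\frac{1+a\cos\tau'z}{1+a'},\qquad \tau'=\frac{\tau\rho^2}{\sigma^2},\quad a=e^{-T^2\rho^2/(8\sigma^2)},\quad a'=e^{-\rho^2\tau^2/2}\le a^4 .$$
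By parts, the integral of $\sigma^{-1}\phi(z/\sigma)\cos\tau'z$ over any interval is $O(1/(\sigma\tau))$. In particular $a'=O(a/(\sigma\tau))$.

By the $L^1$ Berry–Esseen theorem we can couple so that $\mathbb E|S-S_0|\le C$. The density of $Y$ is $O(1/\sigma)$ and has Lipschitz constant $O(\tau/\sigma)$. Therefore
$$\theta\le C(a/T+m^{-1/2}),\qquad L(1)\ge ca-CTm^{-1/2},$$
where the second bound comes from $u=0$. A large fixed $T$ gives the first family of examples, in which $\Delta\to0$ if $m=o(\sigma^2)$. Letting $T\to\infty$ slowly gives the second family, because $\log(1/a)\asymp T^2$. ∎

## 4. Proof of Theorem 2, and examples

**Lemma 6.** If $H$ has a shield with increment $D$, then $H(\mathcal X_n)$ and $H(\mathcal P_n)$ have $m=\lfloor cn\rfloor$ coins of type $D$ with error $Ce^{-cn}$. Moreover, $Z'$ can be chosen with $|\varphi_{Z'}|\le\varphi_D^{m/2}$.

*Proof.* We adapt the rejection sampling of [PP]. Let $f_n$ be the density of $r_n^{-1}X_1$. For some $a>0$ there are $cn$ disjoint translates of $Q$ on which $f_n\ge a/n$. After discarding half of them, each also has $f_n$-mass at most $C/n$.

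Colour a sample point at $y$ in one of these cubes red with probability $a/(nf_n(y))$. Red points are uniform in their cube. Call a cube *good* if it contains exactly $k+\ell$ points, all red, which in order of index form a translate of an element of $\mathcal E$.

For any sample size in $[n/2,2n]$, each cube is good with probability at least $c$. Changing one coloured point changes the number of good cubes by at most $2$. By the bounded differences inequality and Poisson tail bounds, there are at least $m=\lfloor cn\rfloor$ good cubes outside probability $Ce^{-cn}$. Let $Z'$ be $Z_n$ conditioned on this event.

Condition further on which cubes are good, on the indices of the points in each of the first $m$ good cubes, and on all other points. The contents $(\beta_j,\gamma_j)$ of these $m$ cubes are then i.i.d., uniform on $\mathcal E$. Applying (1) one cube at a time gives
$$Z'=Y_0+\sum_{j\le m}H(\beta_j\cup\gamma_j),$$
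where $Y_0$ does not depend on the $\gamma_j$. Drawing two conditionally independent copies of each $\gamma_j$ and choosing one by a coin gives the required representation. Finally, by Cauchy–Schwarz,
$$|\varphi_{Z'}(t)|\le\Big(\mathbb E\big|\mathbb E[e^{itH(\beta\cup\gamma)}\mid\beta]\big|\Big)^m\le\varphi_D(t)^{m/2}.\qquad∎$$

**Parts (a) and (b).** Lemma 6 and (4) rule out $\sigma=0$.

Finitely many shields placed side by side in a larger cube form a shield. Its increment is the sum of their independent increments. Every increment has $0$ in its support, so the support of this sum contains each individual support.

If $G_H$ is discrete, one shield therefore has $G(D)=G_H$, and Theorem 1 applies. If $G_H=\mathbb R$, then for each $\epsilon>0$ some $G(D)$ contains numbers $b_-\le b\le b_+$ with $b_+-b_-<\epsilon$. Apply Theorem 1 to $b_\pm$, use monotonicity in $b$, and let $\epsilon\to0$.

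**Part (c).** Let $\nu_\beta$ be the conditional law of $H(\beta\cup\gamma)$, and put
$$A_\beta^M=\{v:\nu_\beta([v-r,v+r])\le Mr\text{ for all rational }r>0\}.$$
By the maximal inequality, $\bigcup_MA^M_\beta$ has full Lebesgue measure. So for large $M$, the pairs in $\mathcal E$ with $H(\beta\cup\gamma)\in A_\beta^M$ and $\nu_\beta(A_\beta^M)\ge1/M$ have positive probability. They form a shield whose conditional laws have densities at most $M^2$.

Its increment has a bounded density, so $\varphi_D\in L^2$ and $\varphi_D(t)\le e^{-c\min(t^2,1)}$. Put $X'=(Z'-\mu_n)/\sigma_n$. Since $\sigma_n^2\asymp n$, Lemma 6 gives
$$\int_{|u|\ge U}|\varphi_{X'}(u)|\,du\le Ce^{-cU^2}+Ce^{-cn}. \tag{8}$$
Together with the CLT, this gives $\varphi_{X'}\to e^{-u^2/2}$ in $L^1$. So the densities converge, and Scheffé's lemma finishes the proof. ∎

**The two classes of [PP].** Let $\gamma$ consist of any $\ell$ marked points in a fixed ball. For finite-range interactions, take $\beta$ empty and $Q$ large. For scores determined by the $\kappa$ nearest neighbours, take $\ell>\kappa$ and let $\beta$ be a dense layer near a much larger concentric sphere, as in [PP, §10].

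In both cases $D=H(\gamma)-H(\gamma')$. By [PP, Lemma 10.2], the ball and $\ell$ can be chosen so that $H(\gamma)$ has the limiting span $h(H)$ of that paper, or arbitrarily small span if $h(H)=0$. So $G_H$ contains every $b$ allowed in [PP, Theorem 5.1].

**Strongly stabilizing functionals.** Let $\mathcal H$ be a homogeneous Poisson process. Following [PY], $H$ is strongly stabilizing if there are finite random variables $S$ and $\zeta$ such that, almost surely, adding the origin to $\mathcal H\cap B(0,S)$ changes $H$ by $\zeta$, whatever finite set is placed outside $B(0,S)$. We claim that $G_H$ contains all differences of points in the support of $\zeta$.

Fix $R$. Let $F$ be the set of configurations in $B(0,R)$ given which the event $\{S\le R\}$ has positive conditional probability. After discarding a null set, the cost of adding the origin to a configuration in $F$ is unaffected by points outside $B(0,R)$. For large $Q$, consider the pairs $(\beta,x)$ with
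$$|\beta|=k,\qquad B(x,R)\subset Q,\qquad (\beta-x)\cap B(0,R)\in F .$$
They satisfy (1), and the increment is the difference of the costs of adding $x$ and $x'$. If $\beta=\mathcal H\cap Q$ and $|x-x'|>2R$, the neighbourhoods of $x$ and $x'$ are independent. Conditioning on $k$ and letting $R\to\infty$ proves the claim.

Thus, when $\zeta$ is nondegenerate, the CLT implies the local CLT. No tail bound on $S$ is needed.

**Minimal spanning tree.** Let $d\ge2$ and let $H$ be the length of the Euclidean minimal spanning tree. Take $Q\supset B(0,6)$ and $\gamma=\{x\}$ with $|x|<1$. Let $\beta$ lie in $\{3<|y|<3.1\}$ and come within $0.2$ of every point of the sphere $|y|=3$.

Then $\beta$ is connected by edges of length at most $0.4$. Each point outside $Q$ is closer to $\beta$ than to $x$, and the shortest edge at $x$ goes to $\beta$. So every other edge at $x$ is a longest edge of a cycle through the shortest one, and can be discarded. Hence
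$$H(\beta\cup\{x\}\cup\mathcal Y)=H(\beta\cup\mathcal Y)+\operatorname{dist}(x,\beta).$$
This is a nonsingular shield, and $G_H=\mathbb R$. The Kesten–Lee CLT [KL] for uniform points in a cube therefore holds locally for every $b>0$, and in total variation.

## 5. Proof of Theorem 3

For a random vector $W_n$, let $K_J(z)$ be the degree-$J$ Taylor polynomial of the formal series $\log\mathbb Ee^{z\cdot W_n}$. Call $(W_n)$ **regular** if:

- **(R1)** every cumulant of order at least two is $O(n)$;
- **(R2)** for all $\alpha\in(0,1)$ and $A>0$, and every sufficiently large fixed $J$, we have $\varphi_{W_n}(t)=e^{K_J(it)}+O(n^{-A})$ uniformly for $|t|\le n^{-\alpha}$.

Regularity is unaffected by deterministic shifts.

**Lemma 7.** A vector $W$ of quasi-local sums over the same $\omega$ is regular.

*Proof.* Let $\bar\xi_{x,r}$ be $\xi_{x,r}$ with each coordinate clipped to $[-r,r]$. Coordinatewise,
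$$|\xi_x-\bar\xi_{x,r}|\le|\xi_x|1_{\{|\xi_x|>r\}}+2r\min(1,|\xi_x-\xi_{x,r}|).$$
Hence
$$\|\xi_x-\bar\xi_{x,r}\|_p=O(r^{-A})\qquad\text{for all }p,A. \tag{9}$$

For (R1) we use the usual clustering argument, as in [BY]. A tuple $x_1,\dots,x_j$ of diameter $\rho\ge3j$ splits into two groups at distance at least $\rho/j$. With $r=\rho/(3j)$, the two groups of variables $\bar\xi_{x_i,r}$ are independent, so their joint cumulant vanishes. By (9) and Hölder's inequality, the joint cumulant of the $\xi_{x_i}$ is $O((1+\rho)^{-A})$. There are $O(n(1+\rho)^{d(j-1)})$ tuples of diameter at most $\rho$. Summing gives (R1).

For (R2), define $r$ by $r^{d+1}=n^{\alpha/2}$ and put $\bar W=\sum_x\bar\xi_{x,r}$. By (9), the cumulants of $W$ and $\bar W$ differ negligibly. So do their characteristic functions on $|t|\le1$.

Join two sites if their distance is at most $2r$. Closed neighbourhoods in this graph have at most $M=Cr^d$ sites. For complex $z$ with $|z|\le cn^{-\alpha/2}$, the variables $u_x=e^{z\cdot\bar\xi_{x,r}}-1$ satisfy $|u_x|\le1/(12M)$. For $U\subset\Lambda_n$ put $F(U)=\mathbb E\prod_{x\in U}(1+u_x)$. Following Dobrushin's method [D], we show by induction on $|U|$ that $F(U)\ne0$ and
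$$|F(U)/F(U\setminus x)-1|\le1/(2M)\qquad(x\in U). \tag{10}$$

Expand the product, and group the terms containing $u_x$ by the connected component $\Gamma$ of $x$. With $\Gamma^+$ the closed neighbourhood of $\Gamma$, independence gives
$$F(U)-F(U\setminus x)=\sum_{\Gamma}\mathbb E\Big[\prod_{y\in\Gamma}u_y\Big]F(U\setminus\Gamma^+).$$
By the induction hypothesis,
$$|F(U\setminus\Gamma^+)/F(U\setminus x)|\le\big(1-\tfrac1{2M}\big)^{-M|\Gamma|}\le2^{|\Gamma|}.$$
At most $(eM)^{j-1}$ connected sets of size $j$ contain $x$. So the left side of (10) is at most $\sum_{j\ge1}(eM)^{j-1}(6M)^{-j}\le1/(3M)$, which completes the induction.

It follows that $\log\mathbb Ee^{z\cdot\bar W}$ is analytic and $O(n)$ for $|z|\le cn^{-\alpha/2}$. By Cauchy's estimates, its Taylor remainder after degree $J$ is $O(n^{1-(J+1)\alpha/2})$ for $|z|\le n^{-\alpha}$. For large $J$ this gives $e^{K_J(it)}=\varphi_{\bar W}(t)e^{O(n^{-A})}$, and (R2) follows. ∎

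Next we pass to a fixed sample size. De-Poissonization was used for local limits in urn models by Hwang and Janson [HJ]. There the Poissonized summands are independent, whereas here they are not.

**Lemma 8.** If $H$ is quasi-local, then $H(\mathcal X_n)$ is regular.

*Proof.* Let $N=|\mathcal P_n|$ and $p_n=\mathbb P(N=n)\sim(2\pi n)^{-1/2}$. Put
$$W=(H(\mathcal P_n)-\mathbb EH(\mathcal P_n),\,N-n),\qquad Z=H(\mathcal X_n)-\mathbb EH(\mathcal P_n).$$
By Lemma 7, $W$ is regular. Conditioning on $N=n$ gives $\mathbb E|Z|^j=O(n^{j+1})$ and
$$\varphi_Z(t)=\frac1{2\pi p_n}\int_{-\pi}^{\pi}\varphi_W(t,v)\,dv .$$
Fix $\alpha\in(0,1)$ and let $|t|\le n^{-\alpha}$.

*Step 1: the range $n^{-\alpha/5}\le|v|\le\pi$ contributes negligibly.* Replace $H(\mathcal P_n)$ by $\sum_x\bar\xi_{x,r}$, with $r^{d+1}=n^{\alpha/2}$. The cost is negligible.

The mean numbers of points in the $O(n)$ cells are bounded and sum to $n$. So we can select $cn/r^d$ cells, each with mean at least $c$, at mutual distances greater than $2r$. Given all other cells, the sum is a constant plus independent contributions from the selected cells, each bounded by $Cr^{d+1}$.

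Each selected cell thus contributes to the conditional characteristic function a factor of modulus at most
$$e^{-c(1-\cos v)}+C|t|r^{d+1}\le1-cn^{-2\alpha/5}.$$
The product of these factors is negligible.

*Step 2: an analytic approximation.* Let $q(z,w)=K_J(z,w)/n$, where $K_J$ belongs to $W$. This polynomial has bounded coefficients and no constant or linear terms, and $q(0,w)=w^2/2+O(|w|^3)$. For a small constant $\eta>0$ put
$$\Psi(z)=\frac1{2\pi p_n}\int_{-\eta}^{\eta}e^{nq(z,iv)}\,dv .$$
For $n^{-\alpha/5}\le|v|\le\eta$ we have $\operatorname{Re}q(it,iv)\le-v^2/4$. Combine this with Step 1 and with (R2) for $W$. For any given $A$, and $J$ large enough,
$$\varphi_Z(t)=\Psi(it)+O(n^{-A})\qquad(|t|\le n^{-\alpha}). \tag{11}$$

*Step 3: $\log\Psi$ is analytic and $O(n)$ on a fixed disc.* Let $|z|\le\rho$, where $\rho$ is a constant much smaller than $\eta^2$. We have $\partial_wq=w+O(|z|+|w|^2)$. By Rouché's theorem it has a unique small zero $w_*(z)=O(|z|)$, which is analytic in $z$.

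Put $q_*=q(z,w_*)$ and $a=\partial_w^2q(z,w_*)=1+O(\rho)$. Move the contour $[-i\eta,i\eta]$ to $w_*+[-i\eta,i\eta]$. On the two joining segments, $\operatorname{Re}(q-q_*)\le-\eta^2/4$. On the new contour, $q(z,w_*+iv)=q_*-av^2/2+O(|v|^3)$. Laplace's method gives, uniformly in $z$,
$$\Psi(z)=e^{nq_*}a^{-1/2}(1+o(1)).$$
This proves the claim, with $\log\Psi(0)=o(1)$. By Cauchy's estimates, each Taylor coefficient of $\log\Psi$ is $O(n)$. Its remainder after degree $I$ is $O(n^{1-(I+1)\alpha})$ for $|z|\le n^{-\alpha}$.

*Step 4: identifying the coefficients.* Given $A'$, fix any $I$ with $1-(I+1)\alpha<-A'$. We choose $A$ in (11) afterwards.

On $|t|\le1/n$, the derivatives of $\varphi_Z(t)$ and $\Psi(it)$ up to order $I+1$ are $O(n^{I+2})$. For $\Psi$ this holds because it is bounded on $|z|\le2/n$. So for $h\le1/n$, their degree-$I$ Taylor polynomials differ on $[-h,h]$ by $O(n^{-A}+n^{I+2}h^{I+1})$. Their coefficients therefore differ by $O(n^{-A}h^{-I}+n^{I+2}h)$.

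Take $h=n^{-A/(I+1)}$ with $A$ large. Then $\mathbb EZ^j-\Psi^{(j)}(0)$, for $0\le j\le I$, is smaller than any prescribed power of $1/n$. By the moment–cumulant formula, the first $I$ cumulants of $Z$ agree with the derivatives of $\log\Psi$ at $0$ up to $O(n^{-A'})$, and $\log\Psi(0)=O(n^{-A'})$. Step 3 and (11) now give (R1) and (R2) for $Z$. ∎

**Completion of the proof.** By Lemmas 7 and 8, $Z_n$ is regular, so $\sigma_n^2=O(n)$. In both parts $Z_n$ has $\lfloor cn\rfloor$ coins. Chebyshev's inequality and (4) then give $\sigma_n^2\ge cn$. Hence $\lambda_j=O(n^{1-j/2})$, and $X=(Z_n-\mu_n)/\sigma_n$ has bounded moments of every order.

For $|u|\le n^{1/6}$ and large $J$, (R2) gives
$$\varphi_X(u)=e^{-u^2/2}\exp\Big(\sum_{j=3}^Jy^{j-2}\lambda_j\frac{(iu)^j}{j!}\Big)\Big|_{y=1}+O(n^{-A}).$$
The inner sum is bounded for $y\in[0,1]$. Taylor expansion in $y$ to order $s$ produces exactly $\hat e_{n,s}(u)$, with remainder at most $Cn^{-(s+1)/2}(1+|u|)^{3(s+1)}e^{-u^2/2}$. Therefore
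$$\int_{|u|\le n^{1/6}}|\varphi_X-\hat e_{n,s}|\,du=O(n^{-(s+1)/2}). \tag{12}$$
The integral of $|\hat e_{n,s}|$ over the remaining range is negligible.

(a) By Lemma 5 with $R=\pi$, $\varphi_X$ is negligible on $n^{1/6}\le|u|\le\pi\sigma_n$. Fourier inversion and (12) give (2) for $p=0$ and every $s$.

For general $p$ and $|x_k|\le\sqrt n$, apply this at order $s+p$ and use
$$|e_{n,s+p}(x)-e_{n,s}(x)|\le Cn^{-(s+1)/2}(1+|x|)^{-p}.$$
For $|x_k|>\sqrt n$, use Markov's inequality with a high moment of $X$.

(b) Let $X'$ be as in (8). It is within total variation distance $Ce^{-cn}$ of $X$. By (8), (12) and Fourier inversion, its density is uniformly within $O(n^{-(s+2)/2})$ of $e_{n,s+1}$. Integrate this over $|x|\le\sqrt n$. The remaining mass is negligible, and $\|e_{n,s+1}-e_{n,s}\|_1=O(n^{-(s+1)/2})$. ∎

**Degree counts.** Let $H$ count the vertices of degree $j$ in the geometric graph of a fixed radius $r$. It is quasi-local. Place one point at the origin, $j$ points near $0.9r\mathbf e_1$ and $j+2$ points near $1.8r\mathbf e_1$. Exactly one vertex then has degree $j$. If all $2j+3$ points are close together, none does.

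So $G_H=\mathbb Z$, and (2) holds. The proofs are unchanged on a flat torus, using cells of side between $1$ and $2$. This gives the error $O(1/n)$ for point probabilities, in place of $O(n^{-1}\log^{3/2}n)$ in [BBR].

**Nearest-neighbour length.** Let $H$ be the total length of the directed $\kappa$-nearest-neighbour graph, with $f$ uniform on a cube. Neighbour distances have exponential tails, so $H$ is quasi-local. For the nearest-neighbour shield of Section 4, $H(\beta\cup\gamma)=H(\beta)+H(\gamma)$. The function $H(\gamma)$ is almost everywhere positive and homogeneous of degree one, so polar coordinates show that it has a density.

Theorem 3(b) gives total variation error $O(n^{-1/2})$, in place of $O(n^{-1/2}\log^{5d/2}n)$ in [CX]. It also covers fixed sample size.

## 6. Proof of Theorem 4

Realize the arrivals as a unit-rate Poisson process in space and time. By scaling, assume $\operatorname{diam}K<1/2$. Let $\omega_x$ consist of the arrivals in the unit cell $x$, and let $\xi_x$ be the number accepted there. The $\xi_x$ are uniformly bounded.

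The exponential stabilization theorem of [SPY, Definition 2.1 and §3] implies the following, uniformly in $x$ and $n$: outside probability $Ce^{-cr}$, deleting all arrivals farther than $r$ from $x$ leaves $\xi_x$ unchanged. So $N_n$ is a quasi-local sum. By Theorem 3(a), it remains to find $\lfloor cn\rfloor$ coins of type $D\equiv1$.

From now on, distances refer to the strictly convex norm with unit ball $K-K$, and $B(r)$ is the closed ball of radius $r$ about $0$. A *packing* is a set whose pairwise distances exceed $1$. This says exactly that the corresponding translates of $K$ are disjoint.

**Lemma 9.** There are finite sets $\beta\subset\operatorname{int}B(4)$ and $\gamma_0,\gamma_1\subset\operatorname{int}B(2)\setminus\beta$, with $|\gamma_1|=|\gamma_0|+1$, such that each $\beta\cup\gamma_i$ is a packing whose open unit balls cover $B(3)$.

*Proof.* Let $A$ be a maximal packing in the unit sphere. For each unit vector $z$ there is $a\in A$ with $\|z-a\|\le1$. By convexity, $\|tz-a\|\le1$ for $0\le t\le1$. Thus
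$$\operatorname{dist}(\cdot,A)\le1\quad\text{on }B(1). \tag{13}$$
Let $U=\{y:\|y\|<4,\ \operatorname{dist}(y,A)>1\}$, an open set. Let $\beta$ be a packing in $U$ of maximum cardinality.

Every $z\in\overline U$ has $\operatorname{dist}(z,\beta)<1$. Otherwise a slight dilation of $\beta$ about $z$ would be a packing in $U$ at distance more than $1$ from $z$. We could then add a point of $U$ near $z$, contradicting maximality.

Next suppose that $0<\|z\|\le3$ and $\operatorname{dist}(z,A)\ge1$. Then $\operatorname{dist}(tz,A)>1$ for every $t>1$. Indeed, if $0$ and $tz$ both lay in the closed unit ball about some $a\in A$, strict convexity would put $z$ in its interior. Hence $z\in\overline U$.

So the open unit balls about $A\cup\beta$ cover the compact set $\{\frac12\le\|z\|\le3\}$. This remains true after a small perturbation of $A$. For small $\epsilon>0$ put
$$\gamma_0=(1-\epsilon)A,\qquad\gamma_1=(1+\epsilon)A\cup\{0\}.$$
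Both sets $\beta\cup\gamma_i$ are packings, since $A\cup\beta$ is a packing and $\beta$ misses $B(1)$ by (13). The open unit balls about $\gamma_0$ cover $B(1-\epsilon)$, by (13) and scaling. Those about $\gamma_1$ cover $B(\frac12)$, since $0\in\gamma_1$. ∎

The conclusions of Lemma 9 persist when each point is moved by less than some small $\eta>0$. For such a perturbation $\tilde\beta\cup\tilde\gamma_i$, the set of centres it blocks is
$$B(3)\cup\bigcup_{y\in\tilde\beta}(y+B(1)). \tag{14}$$
This set depends on neither $i$ nor $\tilde\gamma_i$.

Choose $cn$ disjoint translates of $B(6)$ inside the cube. Say that one has *type $i$* if its arrivals during the time interval $[0,1]$ are exactly such a perturbation of the translate of $\beta\cup\gamma_i$. The two types are mutually exclusive and have fixed probabilities $p_0,p_1>0$.

Retain each ball of type $i$ independently with probability $\min(p_0,p_1)/p_i$. Outside probability $Ce^{-cn}$, at least $\lfloor cn\rfloor$ balls are retained. Given the set of retained balls, their types are independent fair coins. These coins are independent of the sets $\tilde\beta$, of the arrivals outside the retained balls, and of all arrivals after time $1$.

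The arrivals in a retained ball before time $1$ form a packing at distance more than $1$ from the complement of the ball. So they are all accepted, and they block no other arrival before time $1$. By (14), the region blocked at time $1$ does not depend on the coins. Consequently no later acceptance depends on them either.

Hence $N_n=Y+\sum_j\varepsilon_j$, where the $\varepsilon_j$ are the types of the retained balls and $Y$ does not depend on them. Absorbing surplus coins into $Y$ gives $\lfloor cn\rfloor$ coins of type $1$ with error $Ce^{-cn}$. Theorem 3(a) completes the proof. ∎
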